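\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Sd}{\mathbb S^d}
\newcommand{\E}{\mathbb E}
\newcommand{\XX}{\mathcal X}
\newcommand{\Nc}{\mathcal N}
\newcommand{\Hs}{\mathscr H}
\newcommand{\Ps}{\mathscr P}
\newcommand{\Fn}{\mathfrak F_n}
\newcommand{\Gn}{\mathfrak G_n}
\newcommand{\Rn}{\mathfrak R_n}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{A short proof of the asymptotic equivalence of\\ regression on spheres and Gaussian white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

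\begin{document}
\maketitle

\begin{abstract}
Kroll has shown that non-parametric regression on the $d$-dimensional sphere, sampled on a spherical $t$-design or at independent uniform points, is asymptotically equivalent to Gaussian white noise over Sobolev balls of smoothness $s>d/2$. We give a short and elementary proof. The random design case, which is the difficult one, reduces to completing a square in the empirical Gram matrix and computing two second moments. The resulting bound on the Le Cam distance contains Kroll's, holds for every sample size, and also covers Besov balls. For fixed designs and balls in $B^s_{r,q}$ we show that the exact condition is $s>d/\min\{r,2\}$, which corrects the original statement when $r>2$.
\end{abstract}

\section{Introduction}

Temperatures over the globe, the outline of a cell, and the texture of a crystal can all be described by functions of a direction. Recovering such a function from noisy point values is a regression problem on the unit sphere $\Sd\subset\R^{d+1}$, with data
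\begin{equation}\label{eq:reg}
Z_i=f(x_i)+\sigma\epsilon_i,\qquad i=1,\dots,n.
\end{equation}
The errors are independent $\Nc(0,1)$ variables and $\sigma>0$ is known. Theory, for example \cite{Kle99}, is more easily developed in the white noise model
\begin{equation}\label{eq:wn}
\mathrm dZ(x)=f(x)\dd\mu(x)+\frac{\sigma}{\sqrt n}\dd W(x),
\end{equation}
where $\mu$ is the uniform probability measure on $\Sd$. Results for bounded losses pass from one model to the other once the Le Cam distance between them tends to zero.

On an interval, such an equivalence was proved in \cite{BL96} for fixed designs and in \cite{BCLZ02} for random designs. Rei\ss{} \cite{Rei08} treated both cases on cubes of any dimension. Kroll \cite{Kro25} obtained the spherical versions, for spherical $t$-designs and for independent uniform points. These are the theorems that we reprove.

The random design is the main obstacle. Let $\theta$ be the vector of spherical harmonic coefficients of a polynomial $f$, and let $S$ be the design matrix divided by $\sqrt n$. One has to compare observations of $S\theta$ and of $\theta$, both in Gaussian noise of level $\sigma/\sqrt n$. Rei\ss{} saw that the comparison should be triangular with respect to frequency, and he achieved this by Gram--Schmidt orthonormalization. Kroll uses a block version of that procedure. In both proofs the triangular factor is a non-linear function of the design. Its control in \cite{Kro25} takes matrix concentration, Schur's lemma, reverse H\"older inequalities, and the power series of the matrix square root. For additive models, Jirak, Meister and Rohde \cite{JMR26} instead combine the symmetric square root of $S^\top S$ with a pilot estimator. That step needs the product of the model dimension and the mean squared error of the pilot to vanish, which does not reach the critical smoothness.

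We do not factorize $S^\top S$. We split it additively, as $S^\top S=I+T+T^\top$, and complete the square:
\begin{equation}\label{eq:idea}
\norm{S\theta}^2+\norm{T\theta}^2=\norm{\theta+T\theta}^2\qquad\text{for all }\theta.
\end{equation}
Thus the regression data, \emph{supplemented by a noisy observation of $T\theta$}, are exactly equivalent to a noisy observation of $\theta+T\theta$. If $T\theta$ is small compared with the noise, it can be deleted on both sides. We take for $T$ the block upper triangular half of $S^\top S-I$. The coordinates of $T\theta$ are then centered sample means, and a variance computation bounds $n\,\E\norm{T\theta}^2$ by a multiple of the squared Sobolev norm of order $d/2$. To make this quantity small, and not merely bounded, we leave the lowest frequencies out of $T$ and absorb them into the noise covariance.

Several ingredients are borrowed. The use of triangularity and the treatment of the low frequencies come from \cite{Rei08}, which builds on \cite{BCLZ02}. The variance computation is a triangular version of calculations in \cite{Rei08,JMR26}. Identity \eqref{eq:idea} is known in numerical linear algebra, where it underlies Paige's augmented orthogonal matrix \cite{Pai09}. Our contribution is to use it as a comparison of experiments, which removes all the tools listed above. For fixed designs we follow the outline of \cite{Rei08,Kro25}, but dispense with hyperinterpolation and needlets, and we prove the one sampling inequality that is needed.

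One statement of \cite{Kro25} cannot be recovered as printed: its Besov theorem is false for $r>2$. We prove the corrected statement together with a matching lower bound; see Remark~\ref{rem:correction}.

Section~\ref{sec:prelim} collects background. Sections~\ref{sec:fixed} and~\ref{sec:random} state the results for fixed and random designs, Section~\ref{sec:non} gives the lower bound, and Section~\ref{sec:discussion} discusses other domains. The proofs are in Section~\ref{sec:proofs}. The random design proof in Section~\ref{sec:proof-random} can be read directly after Section~\ref{sec:prelim} and the statement of Theorem~\ref{thm:random}.

\subsubsection*{Notation}
Constants hidden in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$ and the smoothness indices $s,r,q$. We write $\norm{\cdot}$ for the Euclidean norm, $\norm{\cdot}_{\mathrm F}$ for the Frobenius norm, and $I$ for identity matrices of any size. The spaces $L^r$ refer to $\mu$. Given design points, $\langle f,g\rangle_n=n^{-1}\sum_i f(x_i)g(x_i)$ and $\norm f_n^2=\langle f,f\rangle_n$. Throughout, $\tau=\sigma/\sqrt n$.

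\section{Preliminaries}\label{sec:prelim}

\subsection{Spherical harmonics}

The following facts are in \cite[Chapter~1]{DX13}. The space $L^2$ is the orthogonal sum of the spaces $\Hs_\ell$, $\ell\in\N_0$, of homogeneous harmonic polynomials of degree $\ell$, restricted to $\Sd$. Fix a real orthonormal basis $Y_{\ell,1},\dots,Y_{\ell,N_\ell}$ of each $\Hs_\ell$. The addition formula says that
\begin{equation}\label{eq:addition}
\sum_{m=1}^{N_\ell}Y_{\ell,m}^2(x)=N_\ell,\qquad x\in\Sd.
\end{equation}
The polynomials of degree at most $L$ on $\Sd$ form the space $\Ps_L=\bigoplus_{\ell\le L}\Hs_\ell$, of dimension $D_L=N_0+\dots+N_L\asymp(1+L)^d$. We write $f_\ell$ and $\Pi_Lf$ for the orthogonal projections of $f$ onto $\Hs_\ell$ and $\Ps_L$. By \eqref{eq:addition} and the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:sup}
\norm p_{L^\infty}\le D_L^{1/2}\norm p_{L^2},\qquad p\in\Ps_L.
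\end{equation}

\subsection{Asymptotic equivalence of statistical experiments}

Let $V(P,Q)=\sup_A|P(A)-Q(A)|$ be the total variation distance. For experiments $\mathfrak E=(P_f)_{f\in\Theta}$ and $\mathfrak E'=(Q_f)_{f\in\Theta}$ put
\[
\delta(\mathfrak E,\mathfrak E')=\inf_K\sup_{f\in\Theta}V(KP_f,Q_f),\qquad
\Delta(\mathfrak E,\mathfrak E')=\max\{\delta(\mathfrak E,\mathfrak E'),\delta(\mathfrak E',\mathfrak E)\},
\]
where $K$ runs through the Markov kernels. The experiments are \emph{equivalent} if $\Delta=0$, and two sequences are \emph{asymptotically equivalent} if $\Delta\to0$. Markov kernels do not increase $V$, so $\Delta$ obeys the triangle inequality. On a common sample space, $\Delta\le\sup_fV(P_f,Q_f)$. Appending an independent observation whose law does not involve $f$ gives an equivalent experiment. Finally, if two joint laws have the same design marginal, their total variation distance is at most the expected distance of the conditional laws given the design.

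\subsection{Gaussian white noise}

Let $\Gn$ be the experiment \eqref{eq:wn} with $f\in\Theta\subset L^2$. It amounts to observing all coefficients $\theta_{\ell,m}=\langle f,Y_{\ell,m}\rangle_{L^2}$ with independent $\Nc(0,\tau^2)$ errors. For $a,b$ in $\R^D$ or in $\ell^2$,
\begin{equation}\label{eq:shift}
V\bigl(\Nc(a,\tau^2I),\Nc(b,\tau^2I)\bigr)=\Psi\Bigl(\frac{\norm{a-b}}{\tau}\Bigr)\le\frac{\norm{a-b}}{2\tau},
\end{equation}
where $\Psi(u)=1-2\Phi(-u/2)$ and $\Phi$ is the standard normal distribution function. If $J$ is symmetric and $\norm{J-I}_{\mathrm F}\le1/2$, then
\begin{equation}\label{eq:cov}
V\bigl(\Nc(a,\tau^2I),\Nc(a,\tau^2J^{-1})\bigr)\le\tfrac12\norm{J-I}_{\mathrm F}.
\end{equation}
Indeed, the eigenvalues $\lambda_j$ of $J$ are at least $1/2$, so Pinsker's inequality gives $4V^2\le\sum_j(\lambda_j-1-\ln\lambda_j)\le\sum_j(\lambda_j-1)^2$.

Suppose that the signal in \eqref{eq:reg} and \eqref{eq:wn} is a polynomial in $\Ps_L$ with coefficient vector $\theta\in\R^{D_L}$. Divide the regression data by $\sqrt n$, and discard the white noise coordinates of degree above $L$, which carry no signal. The two models become
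\begin{equation}\label{eq:finite}
\Nc(S\theta,\tau^2I)\quad\text{and}\quad\Nc(\theta,\tau^2I),\qquad
S=n^{-1/2}\bigl(Y_{\ell,m}(x_i)\bigr)\in\R^{n\times D_L}.
\end{equation}
We compare them through a classical fact about linear normal experiments \cite{HT74}. Its short proof is recalled in Section~\ref{sec:aux}.

\begin{lemma}\label{lem:gram}
If $A^\top A=B^\top B$, then $\Nc(A\theta,\tau^2I)$ and $\Nc(B\theta,\tau^2I)$ are mapped exactly onto each other by Markov kernels that do not depend on $\theta$ and depend measurably on $(A,B)$.
\end{lemma}

\section{Regression on spherical $t$-designs}\label{sec:fixed}

Let $\Fn$ be the experiment \eqref{eq:reg} with $f\in\Theta$ and fixed points $\XX=\{x_1,\dots,x_n\}$. The set $\XX$ is a \emph{spherical $t$-design} if $n^{-1}\sum_ip(x_i)=\int p\dd\mu$ for all $p\in\Ps_t$. Such designs exist for every $n\ge C_dt^d$ \cite{BRV13}.

\subsection{A general bound for the Le Cam distance}

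\begin{theorem}\label{thm:general}
Let $\XX$ be a spherical $t$-design with $t\ge2L$. For each $f\in\Theta$ choose any $p_f\in\Ps_L$. Then
\[
\Delta(\Fn,\Gn)\le\sup_{f\in\Theta}\Psi\Bigl(\frac{\sqrt n}{\sigma}\norm{f-p_f}_n\Bigr)+\sup_{f\in\Theta}\Psi\Bigl(\frac{\sqrt n}{\sigma}\norm{f-p_f}_{L^2}\Bigr).
\]
\end{theorem}

Theorem~3.1 of \cite{Kro25} is the case where $p_f$ is an empirical series approximation of $f$. Since $p_f$ need not be computable from the values of $f$ on $\XX$, we can simply use $p_f=\Pi_Lf$.

\subsection{Results for specific function classes}

Let $s>0$, $1\le r\le\infty$ and $0<q\le\infty$. With $E_M(f,r)=\inf_{p\in\Ps_M}\norm{f-p}_{L^r}$, the Sobolev and Besov norms are given by
\begin{align*}
\norm f_{H^s_2}^2&=\sum_{\ell\ge0}\bigl(1+\ell(\ell+d-1)\bigr)^s\norm{f_\ell}_{L^2}^2,\\
\norm f_{B^s_{r,q}}&=\norm f_{L^r}+\bigl\lVert\bigl(2^{js}E_{2^j}(f,r)\bigr)_{j\ge0}\bigr\rVert_{\ell^q}.
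\end{align*}
The second is equivalent to the needlet norm used in \cite{Kro25}; see \cite[Section~5]{NPW06}. By Parseval's identity, $\norm f_{H^s_2}\asymp\norm f_{B^s_{2,2}}$, so we treat Sobolev spaces as the case $r=q=2$. Denote the balls of radius $R$ by $H^s_2(R)$ and $B^s_{r,q}(R)$, and set
\[
s^*=s-d\,\max\{1/r-1/2,\,0\}.
\]
Thus $s^*=s$ for Sobolev balls, and $s^*>d/2$ means $s>d/\min\{r,2\}$. Under this condition every $f$ in the ball has a continuous version, which is the one used in \eqref{eq:reg}.

\begin{theorem}\label{thm:fixed}
Let $\Theta=H^s_2(R)$ or $\Theta=B^s_{r,q}(R)$ with $s^*>d/2$. If $\XX$ is a spherical $t$-design with $t\ge2L$, $L\in\N$, then
\[
\Delta(\Fn,\Gn)\lesssim\sigma^{-1}R\,n^{1/2}L^{-s^*}.
\]
For designs with $n\asymp L^d$ the bound is of order $\sigma^{-1}R\,n^{1/2-s^*/d}$, and $\Fn$ and $\Gn$ are asymptotically equivalent.
\end{theorem}

This contains Theorem~3.7 of \cite{Kro25} and, for $r\le2$, Theorem~3.8 of that paper.

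\section{Regression on random uniform designs}\label{sec:random}

Let $\Rn$ be the experiment in which one observes $(X_i,Z_i)_{i\le n}$, where $Z_i=f(X_i)+\sigma\epsilon_i$ and the $X_i$ are independent with law $\mu$, and independent of the errors.

\begin{theorem}\label{thm:random}
For every $\Theta\subset L^2$ and all $n,L_0\in\N$,
\begin{equation}\label{eq:main}
\Delta(\Rn,\Gn)\le\frac{2D_{L_0}}{\sqrt n}+\frac{\sqrt2\,\omega}{\sigma},\qquad\text{where}\quad
\omega^2=\sup_{f\in\Theta}\sum_{k>L_0}D_k\norm{f_k}_{L^2}^2.
\end{equation}
In particular, for $\Theta=H^s_2(R)$ or $\Theta=B^s_{r,q}(R)$ with $s^*>d/2$,
\begin{equation}\label{eq:main-balls}
\Delta(\Rn,\Gn)\lesssim n^{-1/2}L_0^d+\sigma^{-1}R\,L_0^{d/2-s^*}.
\end{equation}
Letting $L_0\to\infty$ with $L_0^d=o(\sqrt n)$ shows that $\Rn$ and $\Gn$ are asymptotically equivalent.
\end{theorem}

\begin{remark}
Theorem~4.1 of \cite{Kro25} concerns Sobolev balls, large $n$, and $L_0\le L$ with $L\asymp(n/\ln n)^{1/d}$. Its bound is \eqref{eq:main-balls} with the additional terms $\sigma^{-1}Rn^{1/2}L^{-s}+n^{-2}$. It therefore follows from Theorem~\ref{thm:random}, with the same dependence on $\sigma$ and $R$.
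\end{remark}

\section{Asymptotic non-equivalence}\label{sec:non}

\begin{theorem}\label{thm:lower}
Let $s>0$, and let $\Theta$ contain all $C^\infty$ functions in $H^s_2(R)$, or all those in $B^s_{r,q}(R)$. For every fixed design of $n$ points,
\[
\Delta(\Fn,\Gn)\ge\delta(\Fn,\Gn)\gtrsim\min\bigl\{1,\ \sigma^{-1}R\,n^{1/2-s^*/d}\bigr\}.
\]
Hence asymptotic equivalence fails if $s^*\le d/2$, and the rate in Theorem~\ref{thm:fixed} for $n\asymp L^d$ is optimal.
\end{theorem}

\begin{remark}\label{rem:correction}
Theorem~\ref{thm:lower} includes Theorem~5.1 of \cite{Kro25}. It also shows that Theorem~3.8 there fails for $r>2$. That theorem asserts the rate $n^{1/r-s/d}$ for all $s>d/r$, whereas the distance is at least of order $\min\{1,n^{1/2-s/d}\}$. For $d/r<s\le d/2$ the experiments are not even asymptotically equivalent. The reduction to $r=2$ made in the proof in \cite{Kro25} yields the condition and the rate of our Theorem~\ref{thm:fixed}.
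\end{remark}

\section{Discussion}\label{sec:discussion}

The proof of \eqref{eq:main} uses the sphere only through \eqref{eq:addition}, and only as an upper bound. Let $\mu$ be any probability measure for which $L^2(\mu)$ is the orthogonal sum of finite-dimensional spaces $\Hs_\ell$, with orthonormal bases satisfying $\sum_mY_{\ell,m}^2\le b_\ell$. The same proof then gives \eqref{eq:main} with $D_k$ replaced by $b_0+\dots+b_k$.

For example, on a closed $d$-dimensional Riemannian manifold with its normalized volume, let $\Hs_\ell$ be spanned by the Laplace eigenfunctions whose eigenvalues satisfy $4^\ell\le1+\lambda<4^{\ell+1}$. The local Weyl law \cite{Hor68} allows $b_\ell=C2^{\ell d}$, with $C$ depending on the manifold. Regression with uniform random design is therefore asymptotically equivalent to white noise over Sobolev balls with $s>d/2$. For tori this is the result of \cite{Rei08}. In general it confirms, for random designs, the extension to manifolds conjectured in \cite[Section~6]{Kro25}. We do not know whether the rate obtained by optimizing $L_0$ in \eqref{eq:main-balls} is sharp.

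\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}

Replace $f$ by $p_f$ in both experiments. By \eqref{eq:shift}, this moves them by at most the two terms in the theorem. The new experiments are given by \eqref{eq:finite}, with $\theta$ the coefficient vector of $p_f$. Products of two elements of $\Ps_L$ lie in $\Ps_{2L}$, so the design property gives $S^\top S=I$. By Lemma~\ref{lem:gram} the new experiments are equivalent.\qed

\subsection{Proof of Theorem~\ref{thm:fixed}}

Take $p_f=\Pi_Lf$, and put $g_j=\Pi_{2^jL}f-\Pi_{2^{j-1}L}f$ for $j\ge1$. Lemma~\ref{lem:approx} gives
\[
\norm{f-\Pi_Lf}_{L^2}\lesssim RL^{-s^*},\qquad\norm{g_j}_{L^2}\lesssim R(2^jL)^{-s^*}.
\]
Since $s^*>d/2$, inequality \eqref{eq:sup} shows that $\Pi_Lf+\sum_jg_j$ converges uniformly. Its limit is the continuous version of $f$. By Lemma~\ref{lem:sampling},
\[
\norm{f-\Pi_Lf}_n\le\sum_{j\ge1}\norm{g_j}_n\lesssim\sum_{j\ge1}2^{jd/2}R(2^jL)^{-s^*}\lesssim RL^{-s^*}.
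\]
Now apply Theorem~\ref{thm:general} and $\Psi(u)\le u/2$.\qed

\subsection{Proof of Theorem~\ref{thm:random}}\label{sec:proof-random}

We may assume $\omega<\infty$. Let $L>L_0$. By \eqref{eq:shift} and $\E\norm g_n\le\norm g_{L^2}$, replacing $f$ by $\Pi_Lf$ moves each experiment by at most
\[
\frac1{2\tau}\sup_{f\in\Theta}\norm{f-\Pi_Lf}_{L^2}\le\frac{\omega}{2\tau\sqrt{D_L}}.
\]
This tends to zero as $L\to\infty$ with $n$ fixed. It therefore suffices to prove \eqref{eq:main} for the truncated experiments, for each $L>L_0$. Append an independent uniform design to the white noise experiment. Given the design, the two experiments are then those in \eqref{eq:finite}, where $\theta$ is the coefficient vector of $\Pi_Lf$.

\paragraph{Splitting the Gram matrix.}
Write $\Gamma=S^\top S-I$ in blocks $\Gamma_{\ell k}$ indexed by the degrees $0\le\ell,k\le L$. Let $\Gamma_0$ keep the blocks with $\ell,k\le L_0$ and be zero elsewhere. Put $J=I+\Gamma_0$, and let $T$ have the blocks $w_{\ell k}\Gamma_{\ell k}$, where
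\[
w_{\ell k}=\begin{cases}1,&k>L_0\text{ and }\ell<k,\\ 1/2,&k>L_0\text{ and }\ell=k,\\ 0,&\text{otherwise.}\end{cases}
\]
The sum $w_{\ell k}+w_{k\ell}$ is $0$ if $\ell,k\le L_0$, and is $1$ otherwise. As $\Gamma$ is symmetric,
\begin{equation}\label{eq:split}
S^\top S=J+T+T^\top.
\end{equation}

\paragraph{Two second moments.}
For polynomials $u,v$, the difference $\langle u,v\rangle_n-\langle u,v\rangle_{L^2}$ is a centered sample mean, so its second moment is at most $n^{-1}\int u^2v^2\dd\mu$. The entries of $\Gamma_0$ have this form, and \eqref{eq:addition} gives
\begin{equation}\label{eq:mom1}
\E\norm{\Gamma_0}_{\mathrm F}^2\le\frac1n\int\Bigl(\sum_{\ell\le L_0}\sum_mY_{\ell,m}^2\Bigr)^2\dd\mu=\frac{D_{L_0}^2}{n}.
\end{equation}
The coordinate $(\ell,m)$ of $T\theta$ also has this form, with $u=Y_{\ell,m}$ and $v=v_\ell=\sum_{k\le L}w_{\ell k}f_k$. Since $v_\ell$ does not depend on $m$, we can use \eqref{eq:addition} again:
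\begin{equation}\label{eq:mom2}
\E\norm{T\theta}^2\le\frac1n\sum_{\ell\le L}N_\ell\norm{v_\ell}_{L^2}^2
=\frac1n\sum_{k\le L}\norm{f_k}_{L^2}^2\sum_{\ell\le L}N_\ell w_{\ell k}^2\le\frac{\omega^2}{n}.
\end{equation}
In the last step, the inner sum vanishes for $k\le L_0$ and is at most $D_k$ for $k>L_0$.

\paragraph{Completing the square.}
Fix a design with $\norm{\Gamma_0}_{\mathrm F}\le1/2$, so that all eigenvalues of $J$ are at least $1/2$. Define
\[
A=\begin{pmatrix}S\\J^{-1/2}T\end{pmatrix},\qquad B=J^{1/2}+J^{-1/2}T.
\]
By \eqref{eq:split},
\[
B^\top B=J+T+T^\top+T^\top J^{-1}T=A^\top A.
\]
Consider the following chain. The sign $\equiv$ stands for an exact transformation in both directions, and $\approx$ joins two laws on the same space.
\begin{align*}
\Nc(S\theta,\tau^2I)&\equiv\Nc\bigl(\tbinom{S\theta}{0},\tau^2I\bigr)&&\text{append pure noise}\\
&\approx\Nc(A\theta,\tau^2I)&&\text{shift by }J^{-1/2}T\theta\\
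&\equiv\Nc(B\theta,\tau^2I)&&\text{Lemma~\ref{lem:gram}}\\
&\approx\Nc(J^{1/2}\theta,\tau^2I)&&\text{shift by }{-J^{-1/2}T\theta}\\
&\equiv\Nc(\theta,\tau^2J^{-1})&&\text{multiply by }J^{-1/2}\\
&\approx\Nc(\theta,\tau^2I)&&\text{change the covariance.}
\end{align*}
By \eqref{eq:shift}, each shift costs at most $\sqrt2\norm{T\theta}/(2\tau)$ in total variation. By \eqref{eq:cov}, the last step costs at most $\norm{\Gamma_0}_{\mathrm F}/2$. Compose the three exact transformations, in either direction. This gives two Markov kernels between the ends of the chain, measurable in the design and independent of $\theta$. For every $\theta$, each has error at most
\begin{equation}\label{eq:pointwise}
2\norm{\Gamma_0}_{\mathrm F}+\sqrt2\,\norm{T\theta}/\tau.
\end{equation}
For designs with $\norm{\Gamma_0}_{\mathrm F}>1/2$, use constant kernels. The bound \eqref{eq:pointwise} remains true, because it then exceeds $1$.

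For fixed $f$, take the expectation of \eqref{eq:pointwise} over the design. By \eqref{eq:mom1}, \eqref{eq:mom2} and Jensen's inequality, it is at most $2D_{L_0}/\sqrt n+\sqrt2\,\omega/\sigma$. This proves \eqref{eq:main}.

On $H^s_2(R)$ we have $\omega^2\lesssim R^2L_0^{d-2s}$, because $D_k\lesssim k^d$. On $B^s_{r,q}(R)$, Lemma~\ref{lem:approx} gives
\[
\sum_{k>L_0}D_k\norm{f_k}_{L^2}^2\lesssim\sum_{j\ge0}(2^jL_0)^d\norm{f-\Pi_{2^jL_0}f}_{L^2}^2\lesssim R^2L_0^{d-2s^*}.
\]
This proves \eqref{eq:main-balls}.\qed

\subsection{Proof of Theorem~\ref{thm:lower}}

We use the standard device of hiding bumps between the design points, as in the counterexamples of \cite{BL96,Rei08}. Let $\Delta_{\mathbb S}$ be the Laplace--Beltrami operator and fix an integer $\kappa>s/2$. Jackson's inequality \cite[Chapters~4 and~10]{DX13} states that
\[
E_M(h,r)\lesssim M^{-2\kappa}\norm{\Delta_{\mathbb S}^\kappa h}_{L^r},\qquad h\in C^\infty,\ M\in\N,\ 1\le r\le\infty.
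\]

Choose $\lambda\ge1$ with $\lambda\asymp n^{1/d}$ such that $2n$ disjoint Euclidean balls of radius $1/\lambda$ can be centered on $\Sd$. At least $n$ of them miss $\XX$. Fix a smooth $\psi\colon\R^{d+1}\to[0,1]$ that is supported in the open unit ball and equals $1$ on the ball of radius $1/2$. Let $h$ be the sum of the functions $\psi(\lambda(\cdot-y))$ over the centers $y$ of $\nu\le n$ balls that miss $\XX$. Then $h$ vanishes on $\XX$, and
\[
\norm h_{L^2}\gtrsim(\nu/n)^{1/2},\qquad\norm h_{L^r}\lesssim(\nu/n)^{1/r},\qquad\norm{\Delta_{\mathbb S}^\kappa h}_{L^r}\lesssim\lambda^{2\kappa}(\nu/n)^{1/r}.
\]
Hence $E_{2^j}(h,r)\lesssim(\nu/n)^{1/r}\min\{1,(\lambda/2^j)^{2\kappa}\}$, and so $\norm h_{B^s_{r,q}}\lesssim\lambda^s(\nu/n)^{1/r}$. Take $\nu=n$ if $r\ge2$ and $\nu=1$ if $r<2$. A suitable multiple $g$ of $h$ then lies in $\Theta$ and satisfies $\norm g_{L^2}\gtrsim Rn^{-s^*/d}$.

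The parameters $0$ and $g$ give the same law in $\Fn$, and therefore the same output under any Markov kernel. By \eqref{eq:shift} and the triangle inequality,
\[
2\,\delta(\Fn,\Gn)\ge\Psi(\norm g_{L^2}/\tau)\gtrsim\min\{1,\norm g_{L^2}/\tau\},
\]
which is the claim.\qed

\subsection{Auxiliary results}\label{sec:aux}

\subsubsection{Proof of Lemma~\ref{lem:gram}}

Let $U=BA^+$, where the pseudo-inverse $A^+$ is a measurable function of $A$. The matrices $A$ and $B$ have the same null space, so $UA=B$. Moreover, $UU^\top=B(A^\top A)^+B^\top=B(B^\top B)^+B^\top$ is an orthogonal projection. If $y\sim\Nc(A\theta,\tau^2I)$ and $\xi\sim\Nc(0,I)$ are independent, then
\[
Uy+\tau(I-UU^\top)\xi\sim\Nc(B\theta,\tau^2I).
\]
For the other direction, exchange $A$ and $B$.\qed

\subsubsection{Approximation in $L^2$}

The next lemma is the usual Besov embedding.

\begin{lemma}\label{lem:approx}
If $s^*>0$ and $f\in B^s_{r,q}(R)$, then $\norm{f-\Pi_Mf}_{L^2}\lesssim RM^{-s^*}$ for all $M\in\N$.
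\end{lemma}

\begin{proof}
By monotonicity it suffices to treat $M=2^j$. Choose $p_j\in\Ps_{2^j}$ with $\norm{f-p_j}_{L^r}\le R2^{-js}$. For $r\ge2$ the claim follows at once. Let $r<2$ and $p\in\Ps_M$. Combining $\norm p_{L^2}^2\le\norm p_{L^\infty}^{2-r}\norm p_{L^r}^r$ with \eqref{eq:sup} gives $\norm p_{L^2}\le D_M^{1/r-1/2}\norm p_{L^r}$. Therefore $\norm{p_{j+1}-p_j}_{L^2}\lesssim R2^{-js^*}$, and summation yields $\norm{f-p_j}_{L^2}\lesssim R2^{-js^*}$.
\end{proof}

\subsubsection{A sampling inequality}

The last lemma is a special case of \cite[Theorem~2.1]{Dai06}, and is needed only for fixed designs. The proof combines two known devices. The first counts points in a cap with the reproducing kernel (see \cite[Section~4]{EG26}). The second is harmonic extension, as in \cite{Mar07,OP13}.

\begin{lemma}\label{lem:sampling}
If $\XX$ is a spherical $2L$-design and $M\ge L\ge1$, then $\norm p_n^2\lesssim(M/L)^d\norm p_{L^2}^2$ for all $p\in\Ps_M$.
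\end{lemma}

\begin{proof}
For $y\in\Sd$ let $K_y=\sum_{\ell\le L}\sum_mY_{\ell,m}(y)Y_{\ell,m}$. By \eqref{eq:addition}, \eqref{eq:sup} and the design property,
\[
K_y(y)=\norm{K_y}_{L^\infty}=\norm{K_y}_{L^2}^2=\norm{K_y}_n^2=D_L.
\]
On each great circle, $K_y$ is a trigonometric polynomial of degree at most $L$. By Bernstein's inequality its derivative is bounded by $LD_L$. So $K_y\ge D_L/2$ on the cap of geodesic radius $1/(2L)$ around $y$, and this cap contains at most $4n/D_L$ design points.

Let $\mathbb B_i\subset\R^{d+1}$ be the ball of radius $\eta=1/(8M)$ around $x_i$. If two such balls meet, their centers have geodesic distance at most $\pi\eta<1/(2L)$. Hence no point lies in more than $4n/D_L$ of them. Extend $p$ to the harmonic polynomial $u(\rho x)=\sum_{\ell\le M}\rho^\ell p_\ell(x)$, where $\rho\ge0$ and $x\in\Sd$. The mean value property and Jensen's inequality give $p(x_i)^2\lesssim\eta^{-d-1}\int_{\mathbb B_i}u(z)^2\dd z$. Averaging over $i$ and using polar coordinates, we get
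\[
\norm p_n^2\lesssim\frac1{D_L\eta^{d+1}}\int_{1-\eta}^{1+\eta}\rho^d\sum_{\ell\le M}\rho^{2\ell}\norm{p_\ell}_{L^2}^2\dd\rho
\lesssim\frac{\norm p_{L^2}^2}{D_L\eta^d},
\]
since $(1+\eta)^{2M}\le e^{1/4}$. Finally, $D_L\eta^d\asymp(L/M)^d$.
\end{proof}

\end{document}
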